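\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bew}{\noindent\underline{Proof.}\ }
\newcommand{\eb}{\phantom{zzz}\hfill{$\square$}\smallskip}
\DeclareMathOperator{\mon}{mon}
\DeclareMathOperator{\cwe}{cwe}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Stab}{Stab}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\uc}{\underline{c}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\begin{center}
{\LARGE\bf The Kneser-Hecke-operator and the zeros of a polynomial.}
\end{center}
\begin{center}
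Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A theorem of Nebe identifies the eigenspaces of the Kneser-Hecke-operator
on self-dual codes with the coding-theory analogues of the spaces of
cusp-forms. We give a short proof that treats all Types over finite fields
together. On each layer of the filtration by weight-enumerators, the
generating polynomial of the neighbor operators has as many visible zeros
as its degree. It is therefore scalar, and the eigenvalue is minus the sum
of the zeros.
\end{abstract}

\section{Introduction}

This note gives a simpler proof of the main theorem of \cite{Nebe}.
The space spanned by the classes of self-dual codes of one Type and length
is the orthogonal sum of subspaces $\cY_m$, which play the role of the
Siegel cusp-forms of genus $m$. Under a regularity hypothesis, called
Condition~$\star$, the theorem says that these are the eigenspaces of the
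operator $T$ that sends a code to the sum of its neighbors.

The proof in \cite{Nebe} follows the coefficients of suitably chosen
monomials through a neighboring step. Condition~$\star$ and the eigenvalues
are then obtained by a separate geometric argument for each of six
classical Types. For these Types the neighbor graph is a dual polar graph,
with known spectrum \cite[Theorem 9.4.3]{BCN}. Levstein, Maldonado and
Penazzi \cite[Section 4]{LMP} describe its eigenspaces by the corresponding
filtration. They use an incidence count in three cases, an induction, and
the formula for the number of isotropic subspaces.

Both arguments compute the action of $T$ on the filtration. Here that
computation is replaced by the fact that a monic polynomial is determined
by its zeros. The polynomial is the operator with kernel
$t^{\dim(C\cap D)}$, and its zeros come from two observations: the power
$|C\cap D|^i$ counts the $i$-tuples common to $C$ and $D$, and
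$(-s)^{e+1}+s(-s)^e=0$. This has three advantages.
\\
(1) The only codes that have to be counted are those through one
hyperplane. This amounts to solving one affine equation, the same for all
Types. No choice of monomials, induction or classification of forms occurs.
\\
(2) Condition~$\star$ is not needed, and the eigenvalues are visibly
distinct for every Type.
\\
(3) The higher operators $T_k$ are diagonalized in the same step. They are
polynomials in $T$, as experiments had suggested in \cite{Nebe}.

The ingredients have a history. The generators in Lemma~\ref{gens} are
multiples of the vectors $b_X$ of \cite{Nebe}, and self-adjointness is used
as it is there. The nearest code in Lemma~\ref{sign} is given by Kneser's
construction \cite{Kneser}. Its uniqueness is the near polygon property of
dual polar spaces \cite{Cameron}, and the alternating function in that
lemma is the familiar eigenvector for the least eigenvalue of a regular
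near polygon. The product $p_m$ below is also known. Up to reversal it is
the generating function of the dual $q$-Krawtchouk polynomials, which are
the spherical functions of the dual polar graphs \cite{Stanton}. Magni and
Turkeshi \cite{MT} start from this spectral theory and deduce the
eigenvalues and the kernel of the Gram matrices $(|C\cap D|^i)$ attached to
Clifford groups. The present argument runs in the opposite direction, from
the zeros to the spectral theory. I have not seen it in the literature.
Only definitions are taken from the papers cited.

\section{The setup and the proof.}

Let $\F=\F_q$ and $b(x,y):=\sum_{i=1}^N x_i\overline{y_i}$ on $\F^N$, where
the bar is an automorphism of $\F$ of order $1$ or $2$ and $N=2n$.
A Type provides an abelian group $A$, a map $\phi:\F\to A$ and an additive
map $\lambda:\F\to A$ with $\phi(v+w)=\phi(v)+\phi(w)+\lambda(v\overline w)$.
So $\phi(x):=\sum_i\phi(x_i)$ satisfies
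\begin{equation}\label{polar}
\phi(x+y)=\phi(x)+\phi(y)+\lambda(b(x,y))\qquad(x,y\in\F^N).
\end{equation}
Moreover, for $x\in\F^N$,
\begin{equation}\label{line}
\phi(x)=0\quad\text{implies}\quad b(x,x)=0\ \text{ and }\ \phi(\F x)=0.
\end{equation}
The codes of this Type form the family
$$\cF:=\{C\le\F^N : C=C^\perp,\ \phi(C)=0\},$$
which is assumed to be non-empty.

(In \cite[Section 2]{NRS} a Type is given by a set $\Phi$ of maps
$\F\to\Q/\Z$; take these as the components of $\phi$. If
$\chi:\F\to\Q/\Z$ is additive and non-zero, the axioms there say that each
member of $\Phi$ has a polarization of the form $\chi(av\overline w)$,
that $\Phi$ contains all maps $v\mapsto\chi(av\overline v)$ with $a\in\F$,
and that $\Phi$ is stable under scaling the argument. The first axiom gives
\eqref{polar} and the other two give \eqref{line}.)

Put $R:=\langle\one\rangle$ if every code in $\cF$ contains
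$\one=(1,\dots,1)$, and $R:=0$ otherwise. The eigenvalues will be expressed
in terms of
$$r:=n-\dim R,\qquad s:=|\ker\lambda|,\qquad
\beta_k:=\frac{q^k-1}{q-1}\quad(k\in\Z).$$
From now on the letters $C$ and $D$ denote members of $\cF$, and sums over
them run over codes, not over classes.

\subsection{Generators for the filtration.}

Let $\cV$ be the complex vector space whose basis consists of the classes
$[C]$ under coordinate permutations, with the Hermitian inner product
$$([C],[D]):=|\{\pi\in S_N:\pi C=D\}|=|\Aut(C)|\,\delta_{[C],[D]}.$$
View a tuple $\uc\in(\F^N)^m$ as an $m\times N$-matrix. Write
$\langle\uc\rangle$ for its row space and $\mon(\uc)$ for the product of
the variables $x_a$ over its $N$ columns $a\in\F^m$; for $m=0$ read
$\mon(\uc)=1$. The weight-enumerator
$\cwe_m([C]):=\sum_{\uc\in C^m}\mon(\uc)$ extends linearly to $\cV$.
Following \cite{Nebe}, put $\cV_{-1}:=\cV$ and
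$$\cV_m:=\ker(\cwe_m),\qquad \cW_m:=\cV_m^\perp,\qquad
\cY_m:=\cW_m\cap\cV_{m-1}.$$
For any subspace $U\le\F^N$ let $\sigma_U:=\sum_{C\ge U}[C]$, an empty sum
being $0$.

\begin{lemma}\label{gens}
$\cW_m$ is spanned by the $\sigma_U$ with $\dim U\le m$.
\end{lemma}

\bew
The tuples with the same monomial as $\uc$ form the $S_N$-orbit of $\uc$.
Hence $([C],\sigma_{\langle\uc\rangle})=|\{\pi:\pi^{-1}\uc\in C^m\}|$ gives,
for all $v\in\cV$,
\begin{equation}\label{coeff}
(v,\sigma_{\langle\uc\rangle})=|\Stab_{S_N}(\uc)|\cdot
\big(\text{coefficient of $\mon(\uc)$ in $\cwe_m(v)$}\big).
\end{equation}
So $\cV_m$ is the orthogonal complement of the vectors
$\sigma_{\langle\uc\rangle}$.
\eb

In particular the $\cW_m$ increase. Also $\cW_r=\cV$, since $[C]=\sigma_U$
for a complement $U$ of $R$ in $C$. Therefore
\begin{equation}\label{decomp}
\cV=\cY_0\perp\dots\perp\cY_r,\qquad \cY_m=0\ \text{ for } m>r.
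\end{equation}

\subsection{The neighbor polynomial.}

\begin{defn}
The operators $K(t)$ and $T_k$ on $\cV$ are given by
$$K(t)[C]:=\sum_D t^{\dim(C\cap D)}[D],\qquad
K(t)=\sum_{k=0}^n T_k\,t^{n-k}.$$
Thus $T_0$ is the identity, and the {\em Kneser-Hecke-operator} $T:=T_1$
sums over the {\em neighbors} of $C$, the codes that meet $C$ in a
hyperplane.
\end{defn}

Each $T_k$ is self-adjoint, because
$(T_k[C],[D])=|\{\pi:\dim(C\cap\pi D)=n-k\}|$ is symmetric in $C$ and $D$.

\begin{lemma}\label{pencil}
A hyperplane $E$ of $C$ with $R\le E$ lies in exactly $s+1$ codes of $\cF$.
\end{lemma}

\bew
Choose $c\in C\setminus E$ and $y\in E^\perp$ with $b(c,y)=1$. A code
through $E$ lies in $E^\perp=E\oplus\F c\oplus\F y$, so it is $C$ or
$E+\F(ac+y)$ for a unique $a\in\F$. By \eqref{polar} and \eqref{line} the
latter space belongs to $\cF$ if and only if
$$0=\phi(ac+y)=\lambda(a)+\phi(y).$$
This equation has $s$ solutions provided that $\phi(y)\in\lambda(\F)$.
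Modulo $\lambda(\F)$ the map $\phi:\F\to A$ is additive, so it suffices to
find a codeword with the same coordinate sum as $y$. If
$R=\langle\one\rangle$, then $y\perp\one$ and the zero word will do.
If $R=0$, some code $D=D^\perp$ misses $\one$, and the coordinate sum maps
$D$ onto $\F$.
\eb

\begin{lemma}\label{sign}
If $\dim U<r$, then $\displaystyle\sum_{C\ge U}(-s)^{\dim(C\cap D)}=0$
for every $D\in\cF$.
\end{lemma}

\bew
All codes $C\ge U$ have the same positive number of hyperplanes
$E\ge U+R$. So it suffices to show that the sum over the $s+1$ codes
through one such $E$ vanishes. Put $e:=\dim(D\cap E)$. Then
$D\cap E^\perp=(D+E)^\perp$ has dimension $e+1$. Hence
$C_0:=E+(D\cap E^\perp)$ is self-orthogonal of dimension $n$. It lies in
$\cF$ by \eqref{polar} and meets $D$ in $D\cap E^\perp$. Each of the other
$s$ codes $C\ge E$ lies in $E^\perp$, so $C\cap D\le C\cap C_0=E$.
The sum is therefore $(-s)^{e+1}+s(-s)^e=0$.
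\eb

\subsection{The main theorem.}

\begin{theorem}\label{main}
For $0\le m\le r$ the operator $K(t)$ acts on $\cY_m$ as the scalar
$$p_m(t):=t^{n-r}\prod_{i=0}^{m-1}(t-q^i)\prod_{j=0}^{r-m-1}(t+sq^j).$$
For $0\le m\le n$ the space $\cY_m$ is the full eigenspace of $T$ for
$$\nu_m:=s\beta_{r-m}-\beta_m.$$
\end{theorem}

\bew
Let $\dim U\le m\le r$. We check that $K(t)\sigma_U\in\cW_{m-1}$ at each of
the $n$ distinct zeros of $p_m$. If $r=n-1$, any two codes share $\one$, so
$K(0)=0$. For $0\le i<m$ and every $C$,
$$K(q^i)[C]=\sum_D|C\cap D|^i\,[D]
=\sum_{\uc\in C^i}\sigma_{\langle\uc\rangle}\in\cW_{m-1}$$
by Lemma~\ref{gens}. For $0\le j<r-m$ the same expansion of $|C\cap D|^j$
gives
$$K(-sq^j)\,\sigma_U=\sum_D\ \sum_{\uc\in D^j}
\Big(\sum_{C\ge U+\langle\uc\rangle}(-s)^{\dim(C\cap D)}\Big)[D]=0$$
by Lemma~\ref{sign}, since $\dim(U+\langle\uc\rangle)\le m+j<r$.

Modulo $\cW_{m-1}$ the polynomial $(K(t)-p_m(t))\sigma_U$ thus has $n$
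zeros and degree less than $n$, so it vanishes. By Lemma~\ref{gens},
$$(K(t)-p_m(t))\,\cW_m\subseteq\cW_{m-1}\qquad(0\le m\le r).$$
So the self-adjoint operators $T_k$ preserve all $\cW_m$, hence all
$\cY_m$, and $K(t)-p_m(t)$ maps $\cY_m$ into $\cY_m\cap\cW_{m-1}=0$.

The coefficient of $t^{n-1}$ shows that $T$ acts on $\cY_m$ as $\nu_m$.
The $\nu_m$ decrease strictly with $m$, so by \eqref{decomp} the $\cY_m$
are the full eigenspaces.
\eb

\begin{cor}
Every $T_k$ is a polynomial in $T$.
\end{cor}

\bew
$T$ is diagonalizable and $T_k$ is scalar on each of its eigenspaces.
\eb

It remains to match the notation of \cite{Nebe}. There one chooses a set
$\cM^0_m$ of monomials of linearly independent $m$-tuples, and
{\bf Condition~$\star$} makes two demands.
\begin{itemize}
\item[(a)] A vector $v\in\cV_{m-1}$ lies in $\cV_m$ whenever no monomial of
$\cM^0_m$ occurs in $\cwe_m(v)$.
\item[(b)] The number of neighbors of $C$ containing $\langle\uc\rangle$
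has the same value $\alpha_m$ for all $C$ and all $\uc\in C^m$ with
$\mon(\uc)\in\cM^0_m$.
\end{itemize}

\begin{cor}\label{star}
For every Type, the monomials of the $m$-tuples that are linearly
independent modulo $R$ satisfy Condition~$\star$, with
$\alpha_m=s\beta_{r-m}$. For any set $\cM^0_m$ that satisfies
Condition~$\star$ and for which {\rm (b)} defines a number $\alpha_m$, the
space $\cY_m$ is the full $(\alpha_m-\beta_m)$-eigenspace of $T$.
\end{cor}

\bew
By Lemma~\ref{pencil} the number in (b) is $s\beta_{r-m}$ if $\uc$ is
independent modulo $R$, and $s\beta_{r-m+1}$ otherwise. The vector
$\sigma_U$ depends only on $U+R$. So any $m$-tuple $\uc$ that is dependent
modulo $R$ has $\sigma_{\langle\uc\rangle}\in\cW_{m-1}$, and by
\eqref{coeff} its monomial does not occur in $\cwe_m(\cV_{m-1})$.
This proves the first claim.

The second claim is Theorem~\ref{main}, unless all tuples in (b) are
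dependent modulo $R$. In that event (a) gives $\cY_m=0$, while
$\alpha_m-\beta_m$ lies strictly between $\nu_m$ and $\nu_{m-1}$ and so is
not an eigenvalue.
\eb

\section{The classical Types.}

The six Types treated in \cite{Nebe} are the following.
\begin{itemize}
\item[$q^E$, $q^E_{\rm I}$:] all Euclidean self-dual codes, for odd and
even $q$ respectively.
\item[$q^E_{\rm II}$:] the codes of Type $q^E_{\rm I}$ whose words satisfy
$\sum_i c_i=\sum_{i<j}c_ic_j=0$.
\item[$q^H$:] all Hermitian self-dual codes, for square $q$.
\item[$q^E_1$, $q^H_1$:] the codes of Type $q^E$, respectively $q^H$, that
contain $\one$.
\end{itemize}

\begin{theorem}
These Types have the data and eigenvalues below. For $q^E_{\rm II}$ the
group $A$ is the multiplicative group of $\F[z]/(z^3)$. In the other rows
it is $\F$ or $\F^2$.
{\small
$$
\begin{array}{|c|c|c|c|c|c|}
\hline
\mbox{Type} & \phi(v) & \lambda(a) & s & r & (q-1)\nu_m\\
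\hline\hline
q^E_{\rm I} & v^2 & 0 & q & n-1 & q^{n-m}-q^m-q+1\\
\hline
q^E_{\rm II} & 1+vz & 1+az^2 & 1 & n-1 & q^{n-m-1}-q^m\\
\hline
q^E & v^2 & 2a & 1 & n & q^{n-m}-q^m\\
\hline
q^E_1 & (v^2,v) & (2a,0) & 1 & n-1 & q^{n-m-1}-q^m\\
\hline
q^H & v\overline v & a+\overline a & \sqrt q & n
 & q^{n-m+1/2}-q^m-\sqrt q+1\\
\hline
q^H_1 & (v\overline v,v) & (a+\overline a,0) & \sqrt q & n-1
 & q^{n-m-1/2}-q^m-\sqrt q+1\\
\hline
\end{array}
$$}
\end{theorem}

\bew
Expanding $\phi$ shows that each row defines the stated family and
satisfies \eqref{polar} and \eqref{line}. For $q^E_{\rm II}$ note that
$\phi(x)=1+(\sum_i x_i)z+(\sum_{i<j}x_ix_j)z^2$. The value of $s$ is read
off from $\lambda$.

Euclidean self-dual codes in characteristic $2$ contain $\one$, since
$b(c,\one)^2=b(c,c)$. The families $q^E$ and $q^H$ are stable under
multiplying the first coordinate by some $u\ne1$ with $u\overline u=1$.
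If all their codes contained $\one$, they would also contain
$(u-1,0,\dots,0)$, which is not self-orthogonal. This determines $r$, and
the last column follows from Theorem~\ref{main}.
\eb

\subsection{A numerical example.}

Take Type $2_{\rm I}$ and $N=8$, so that $s=2$ and $r=3$. There are two
classes, $[i_2^4]$ with $105$ codes and $[e_8]$ with $30$ codes, and
$\cY_1$ is spanned by their difference. Here
$$p_0(t)=t(t+2)(t+4)(t+8),\qquad p_1(t)=t(t-1)(t+2)(t+4).$$
The value $p_0(1)=135$ is the number of codes. The eigenvalues $\nu_0=14$
and $\nu_1=5$ agree with the neighbor numbers
$$T[i_2^4]=12\,[i_2^4]+2\,[e_8],\qquad T[e_8]=7\,[i_2^4]+7\,[e_8].$$
From $p_1(t)=t^4+5t^3+2t^2-8t$ one also sees that $T_2$ and $T_3$ act on
$\cY_1$ as $2$ and $-8$.

\end{document}
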